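\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\NWD}{\mathrm{NWD}}
\newcommand{\gd}{G_{\delta}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\Baire}{\bbn^{\bbn}}
\newcommand{\Cantor}{2^{\bbn}}

\title{Tukey types of the natural $\sigma$-ideals of compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the standard $\gd$ $\sigma$-ideals of compact sets under Tukey reducibility, a problem raised by Solecki, and find that they fall into a chain of five types. The null sets of Hausdorff measures, of Bessel capacities and of analytic capacity all have the type of the compact Lebesgue null sets. That type is the largest among null ideals of subadditive capacities. Hausdorff dimension gives two new types strictly below it, while topological dimension and Z-sets give the type of the nowhere dense sets. We also answer a question of Solecki by showing that a thin $\gd$ $\sigma$-ideal need not have property $(*)$.
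\end{abstract}
\maketitle

\section{Introduction}

\noindent Throughout, $E$ is a compact Polish space and $\K(E)$ is the space of its compact subsets, with the Vietoris topology. An \emph{ideal} is a nonempty family $I\subseteq\K(E)$ that contains the compact subsets and the finite unions of its members. It is a \emph{$\sigma$-ideal} if it also contains every compact set that is a countable union of members. Kechris, Louveau and Woodin \cite{KLW} proved that analytic $\sigma$-ideals are $\gd$. Solecki \cite{So} observed that the $\gd$ $\sigma$-ideals met in analysis and topology all have \emph{property $(*)$}: any countably many members of $I$ lie in a $\gd$ set all of whose compact subsets belong to $I$. The first $\gd$ $\sigma$-ideal without $(*)$ was built by M\'atrai \cite{Ma1}.

Ideals with $(*)$ have a common form. For $A\subseteq E$ let $A^*$ be the set of compact sets that meet $A$. Solecki showed that a coanalytic ideal $I$ has $(*)$ exactly when, for some compact $\F\subseteq\K(E)$, the members of $I$ are the sets $K$ for which $K^*\cap\F$ is meager in $\F$. Saran \cite{Sa} showed that $\F$ can be chosen so that the same test decides which $\gd$ sets are covered by countably many members of $I$.

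One use of this representation is to compare ideals. A map between directed orders is \emph{Tukey} if the preimage of every bounded set is bounded. We write $I\le_T J$ if there is a Tukey map from $I$ to $J$, ideals being ordered by inclusion, and $I\equiv_T J$ if there are such maps both ways. Let $\NWD$ and $\E$ be the ideals of compact nowhere dense sets and of compact null sets in $\Cantor$. Solecki proved that every $\gd$ ideal with $(*)$ is Tukey reducible to $\NWD$. It is also known that
\[
\Baire<_T\E<_T\NWD<_T\mathcal I_0 .
\]
Here $\Baire$, ordered pointwise, has the type of the ideal of compact sets of irrationals, and $\mathcal I_0$ is a $\gd$ $\sigma$-ideal of nowhere dense sets without $(*)$. These relations are due to Fremlin, M\'atrai, Moore, Solecki and Todorcevic \cite{Fr,Ma2,Ma3,MS,ST2}.

This leaves open how the other familiar ideals compare with each other. In his survey \cite[section 3]{So2}, Solecki suggests that sorting out the Tukey reductions among the natural ideals with $(*)$ may be one of the most interesting problems in the area. We solve it for the ideals defined by Hausdorff measure, classical capacity, dimension and general position. Give $\Cantor$ the metric in which cylinders of length $n$ have diameter $2^{-n}$. For $0\le s<1$, let $\D_s$ be the ideal of compact subsets of $\Cantor$ of Hausdorff dimension at most $s$.

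\begin{thm}\label{main}
We have
\[
\Baire\ <_T\ \D_0\ <_T\ \D_{1/2}\ <_T\ \E\ <_T\ \NWD .
\]
For every $d\ge1$, the following ideals of compact sets have the types indicated.
\begin{enumerate}[\rm (a)]
\item Type $\D_0$: the subsets of $[0,1]^d$ of Hausdorff dimension $0$.
\item Type $\D_{1/2}$: the subsets of $[0,1]^d$ of Hausdorff dimension at most $s$, for any $0<s<d$.
\item Type $\E$:
\begin{itemize}
\item the subsets of $[0,1]^d$ of zero $s$-dimensional Hausdorff measure, for any $0<s\le d$;
\item the subsets of $[0,1]^d$ of zero Bessel capacity $C_{\alpha,p}$, for any $1<p<\infty$ and $0<\alpha p\le d$;
\item the subsets of $[0,1]^2$ of zero analytic capacity.
\end{itemize}
\item Type $\NWD$:
\begin{itemize}
\item the nowhere dense subsets of $[0,1]^d$;
\item the sets of topological dimension at most $n$, in $[0,1]^d$ for $0\le n<d$ or in the Hilbert cube;
\item the Z-sets of the Hilbert cube.
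\end{itemize}
\end{enumerate}
\end{thm}

The Bessel capacities include, up to having the same null sets, the logarithmic, Newtonian, Riesz and Sobolev capacities. Part (d) follows quickly from Solecki's theorem. The substance lies in (c) and in the two middle inequalities.

The upper bounds in (c) come from a general theorem. By a \emph{submeasure} we mean a monotone, upper semicontinuous function $\varphi:\K(E)\to[0,\infty)$ with $\varphi(\emptyset)=0$ such that, for some constant $C$,
\[
\varphi(K_1\cup\dots\cup K_r)\le C\,\big(\varphi(K_1)+\dots+\varphi(K_r)\big)
\]
for all $r$ and all $K_i\in\K(E)$. Every finite subadditive Choquet capacity is an example. We write $I_\varphi=\{K:\varphi(K)=0\}$.

\begin{thm}\label{top}
For every submeasure $\varphi$ on a compact Polish space, $I_\varphi\le_T\E$.
\end{thm}

We do not assume that $\varphi$ dominates a nonzero measure. Since $\NWD\not\le_T\E$, we get the following.

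\begin{cor}
No ideal in part {\rm (d)} of Theorem \ref{main} is the null ideal of a submeasure.
\end{cor}

Our last result concerns a question from \cite[section 7]{So} that is recorded as open in \cite{Sa}. An ideal is \emph{thin} if there is no uncountable family of pairwise disjoint compact sets outside it. The ideals $\E$ and $\NWD$ are thin, and Solecki asked whether every thin $\gd$ ideal has $(*)$.

\begin{thm}\label{thin}
Every $\gd$ $\sigma$-ideal containing only meager sets is Tukey reducible to a thin $\gd$ $\sigma$-ideal. Hence there is a thin $\gd$ $\sigma$-ideal that is not Tukey reducible to $\NWD$, and so does not have property $(*)$.
\end{thm}

A remark on the origins of the methods. The proof of Theorem \ref{top} codes null sets by independent events, as Bartoszy\'nski did in \cite{Ba}, and decodes them by Lyons's second moment argument for percolation on trees \cite{Ly}. The pigeonhole argument of Lemma \ref{pigeon} is of a kind familiar from creature forcing; see \cite{GS}. The separation of $\D_0$ from $\D_{1/2}$ uses the polynomial codes of Reed and Solomon. The reduction in Theorem \ref{thin} is Solecki's map $K\mapsto K^*$, with a different ideal on the hyperspace.

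\section{Preliminaries}

Logarithms are to base $2$, and $\dim$ means Hausdorff dimension. For a finite sequence $t$, we write $|t|$ for its length and $[t]$ for the cylinder it defines in the product space under discussion. If $t\ne\emptyset$, then $t^-$ is $t$ without its last entry. The longest common initial segment of $h$ and $h'$ is $h\wedge h'$.

A subfamily of an ideal $I$ is bounded exactly when the closure of its union is in $I$. If $X\subseteq E$ is compact, the inclusion map shows that $I\cap\K(X)\le_T I$.

Suppose that $\pi$ is a continuous surjection which sends members of $I$ to members of $J$, and that $\pi^{-1}$ sends members of $J$ to members of $I$. Then both $K\mapsto\pi(K)$ and $L\mapsto\pi^{-1}(L)$ are Tukey, so $I\equiv_TJ$.

We apply this to the map $\pi:\Cantor\to[0,1]^d$ that deals the digits of a point in turn to the $d$ coordinates. It maps the cylinders of length $dn$ onto the closed dyadic cubes of side $2^{-n}$. The interior of such a cube has its preimage inside the corresponding cylinder, and a set of diameter at most $2^{-n}$ meets at most $3^d$ such cubes. So $\pi$ and $\pi^{-1}$ preserve compact null sets and compact nowhere dense sets. Also $\dim\pi(K)\le d\dim K$ and $\dim\pi^{-1}(L)\le(\dim L)/d$. Thus the null sets, the nowhere dense sets and the sets of dimension at most $s$ in $[0,1]^d$ have the types of $\E$, $\NWD$ and $\D_{s/d}$ respectively.

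We shall use the following known results.

\begin{enumerate}[(F1)]
\item (Solecki \cite{So}.) The ideals in Theorem \ref{main}(d) are $\gd$ and have $(*)$. Every $\gd$ ideal with $(*)$ is Tukey reducible to $\NWD$.

\item (Solecki and Todorcevic \cite{ST1}; see also \cite[section 2]{So2}.) Let each of $I$, $J$ be either $\Baire$ or a $\gd$ $\sigma$-ideal. If $I\le_TJ$, then there is a Tukey map from $I$ to $J$ that is measurable for the $\sigma$-algebra generated by the analytic sets. Such a map stays universally measurable when it is precomposed with a continuous map.

\item (Frostman's lemma; see \cite[chapter 3]{BP}.) Let $H\subseteq\Baire$ be compact, $\sigma\ge0$ and $\epsilon>0$. If every finite cover of $H$ by cylinders $[t]$ has $\sum2^{-\sigma|t|}\ge\epsilon$, then $H$ carries a probability measure $\nu$ with $\nu[t]\le2^{-\sigma|t|}/\epsilon$ for all $t$.

\item (The energy method; see \cite[chapter 3]{BP}.) For a probability measure $\mu$ on $\Cantor$ put $P_n(\mu)=\sum_{|u|=n}\mu[u]^2$. If $\sum_n2^{\sigma n}P_n(\mu)<\infty$, then every compact set carrying $\mu$ has dimension at least $\sigma$.

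\item (Hedberg and Wolff \cite{HW}; see \cite[section 4.5]{AH}.) Let $1<p<\infty$, $0<\alpha p\le d$ and $r=p/(p-1)$. A compact subset of $\mathbb R^d$ has positive capacity $C_{\alpha,p}$ if and only if it carries a probability measure $\mu$ with
\[
\int\!\!\int_0^1\Big(\frac{\mu(B(x,\delta))}{\delta^{\,d-\alpha p}}\Big)^{r-1}\frac{d\delta}{\delta}\,d\mu(x)<\infty .
\]
\end{enumerate}

Each ideal in parts (a)--(c) of Theorem \ref{main} is of the form $I_\varphi$, and so is each $\D_s$. For Hausdorff measure take the Hausdorff content $\mathcal H^s_\infty$. For dimension at most $s$ take $\sum_{k\ge1}2^{-k}\min(1,\mathcal H^{s+1/k}_\infty)$. Bessel capacities are subadditive and outer regular \cite[chapter 2]{AH}. Analytic capacity is upper semicontinuous, and it satisfies our inequality by Tolsa's theorem \cite{To}.

For $0<\rho<1/2$, let $X_\rho\subseteq[0,1]^d$ be the attractor of the $b=2^d$ homotheties of ratio $\rho$ that fix the vertices of the cube. We identify $X_\rho$ with $b^{\bbn}$. The distance between $x,y\in X_\rho$ is then comparable to $\rho^{|x\wedge y|}$.

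The next proposition shows how reductions from the ideals $I_\varphi$ will be found. Call $H\subseteq\Baire$ \emph{slim} if, for every $\epsilon>0$, it is covered by finitely many cylinders $[t]$ with $\sum4^{-|t|}<\epsilon$. Call an ideal $J$ \emph{rich} if there are sets $L_h\in J$, for $h\in\Baire$, such that $\{h:L_h\subseteq L\}$ is slim for every $L\in J$.

\begin{prop}\label{criterion}
If $J$ is rich, then $I_\varphi\le_TJ$ for every submeasure $\varphi$.
\end{prop}

\begin{proof}
Let $(C_j)$ list the closures of the finite unions of sets from a countable basis. By upper semicontinuity, for each $K\in I_\varphi$ there is $h_K\in\Baire$ such that
\[
K\subseteq C_{h_K(m)}\quad\text{and}\quad\varphi(C_{h_K(m)})\le4^{-m-1}\qquad\text{for all }m.
\]
We claim that $K\mapsto L_{h_K}$ is Tukey. Fix $L\in J$ and let $\A=\{K:L_{h_K}\subseteq L\}$. Given $0<\epsilon<1$, cover the slim set $\{h_K:K\in\A\}$ by cylinders $[t_1],\dots,[t_r]$, each of which meets it, with $\sum4^{-|t_i|}<\epsilon$. Let $j_i$ be the last entry of $t_i$, so that $\varphi(C_{j_i})\le4^{-|t_i|}$. The closure of $\bigcup\A$ lies in $\bigcup_iC_{j_i}$, so its submeasure is at most $C\epsilon$. As $\epsilon$ was arbitrary, $\A$ is bounded.
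\end{proof}

\section{Proving the theorems}

The proof of Theorem \ref{main} has two main stages. We first show that $\E$ and the null ideals of the Bessel capacities are rich. We then separate the dimension ideals from each other and from $\E$. Before that we deal with the parts that need only explicit maps.

\begin{prop}\label{easy}
\begin{enumerate}[\rm (1)]
\item The ideals in Theorem \ref{main}{\rm (d)} are Tukey equivalent to $\NWD$.
\item If $0\le s<1$ and $0<s'<1$, then $\D_s\le_T\D_{s'}$.
\item $\Baire<_T\D_0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By (F1) we need only reduce $\NWD$ to each of these ideals. The nowhere dense sets were treated in the last section. A compact subset of $[0,1]^{n+1}$ has topological dimension at most $n$ exactly when it is nowhere dense. So the ideals defined by topological dimension are handled by restriction to an $(n+1)$-cube.

A compact subset $Z$ of $Q=[0,1]^{\bbn}$ is a Z-set if the identity is a uniform limit of continuous maps from $Q$ to $Q\setminus Z$. For $x\in\Cantor$ and $K\in\NWD$ put
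\[
Q_x=\prod_n\Big[\frac{x(n)}2,\frac{x(n)+1}2\Big],\qquad K'=\bigcup_{x\in K}Q_x .
\]
The map $x\mapsto Q_x$ is continuous, so $K'$ is compact. Fix $n$. Treating the $2^n$ words of length $n$ one after another, we find a binary word $w$ such that no point of $K$ agrees with $w$ on the interval $[n,n+|w|)$. The map of $Q$ that overwrites these coordinates with the digits of $w$ has range disjoint from $K'$. For large $n$ it is close to the identity, so $K'$ is a Z-set.

If $Z$ is a Z-set, then $\{x:Q_x\subseteq Z\}$ is closed. It is nowhere dense, since otherwise $Z$ would have interior. It contains every $K$ with $K'\subseteq Z$, so $K\mapsto K'$ is Tukey.

(2) Choose $\alpha,\beta>0$ with $\alpha+\beta\le1$ and $\alpha s+\beta=s'$. Take disjoint sets $A,B\subseteq\bbn$ of asymptotic densities $\alpha$ and $\beta$. Let $X$ be the set of points of $\Cantor$ that vanish off $A\cup B$, and let $\tau:X\to\Cantor$ read off the coordinates in $A$. For nonempty compact $K$,
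\[
\dim\tau^{-1}(K)=\alpha\dim K+\beta .
\]
For the upper bound, note that the preimage of a cylinder of length $k$ is covered by $2^{(\beta+o(1))n}$ cylinders of length $n$, where $k=(\alpha+o(1))n$. For the lower bound, take a measure $\nu$ on $K$ with $\nu[u]=O(2^{-\sigma|u|})$, as in (F3), and multiply it by the uniform measure on the coordinates in $B$. Each cylinder of length $n$ then has mass at most $2^{-(\alpha\sigma+\beta-o(1))n}$.

Thus $K\in\D_s$ if and only if $\tau^{-1}(K)\in\D_{s'}$. Since $\tau$ is continuous and open, $\tau^{-1}$ commutes with closures. Hence $K\mapsto\tau^{-1}(K)$ is Tukey.

(3) Send $h\in\Baire$ to the countable compact set consisting of the zero sequence and the points $0^n1u00\ldots$, where $n\in\bbn$ and $|u|=h(n)$. If $h(n)$ is unbounded on some family, the union of the images is dense in $[0^n1]$. So this map is Tukey.

Suppose that $F:\D_0\to\Baire$ were Tukey. By (F2) and Lusin's theorem, we may assume that $x\mapsto F(\{x\})$ is continuous, and hence bounded, on a compact set of positive measure. That set would then belong to $\D_0$, which is absurd.
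\end{proof}

We turn to the construction of the sets $L_h$. Fix $b\ge2$. List the nonempty finite sequences of natural numbers as $t_1,t_2,\dots$, each one coming after its nonempty proper initial segments. Suppose we are given nonempty finite intervals of natural numbers
\[
B_{t_1}<B_{t_2}<\cdots .
\]
For a finite or infinite sequence $h$, let
\[
Z_h=\bigcup_{\emptyset\ne t\subseteq h}B_t,\qquad L_h=\{x\in b^{\bbn}:x(n)=0\text{ for all }n\in Z_h\}.
\]
Let $\mu_h$ be the measure on $L_h$ under which the coordinates outside $Z_h$ are independent and uniform. Note that $Z_h\cap Z_{h'}=Z_{h\wedge h'}$. Also, $Z_h$ and $Z_{h'}$ agree below $|h\wedge h'|$, so $h\mapsto L_h$ is continuous on $\Baire$.

\begin{lemma}\label{notslim}
Let $L\subseteq b^{\bbn}$ be compact, and suppose that $H=\{h\in\Baire:L_h\subseteq L\}$ is not slim. Then either $L_t\subseteq L$ for some finite $t$, or $H$ carries a probability measure $\nu$ such that, for some constant $c$,
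\begin{equation}\label{frost}
\nu[t]\le c\,4^{-|t|}\qquad\text{for all }t.
\end{equation}
\end{lemma}

\begin{proof}
The set $H$ is closed. If it is compact, apply (F3). If not, there is a finite $t$ such that for infinitely many $j$ we can pick $h_j\in H\cap[t^\frown j]$. The intervals $B_{t^\frown j}$ are pairwise disjoint, so $\min(Z_{h_j}\setminus Z_t)\to\infty$. Hence $L_{h_j}\to L_t$, and $L_t\subseteq L$.
\end{proof}

In the second case of the lemma, $L$ carries the probability measure
\begin{equation}\label{mix}
\mu=\int\mu_h\,d\nu(h).
\end{equation}

\begin{prop}\label{rich}
The ideal $\E$ is rich. So is the ideal of compact subsets of $[0,1]^d$ of zero capacity $C_{\alpha,p}$, whenever $1<p<\infty$ and $0<\alpha p\le d$.
\end{prop}

\begin{proof}
For $\E$, take $b=2$ and let every $B_t$ be a singleton. Then $L_h$ is null for each $h\in\Baire$. Suppose that $L$ is compact and $\{h:L_h\subseteq L\}$ is not slim. We show that $L$ has positive measure. This is clear if $L\supseteq L_t$ for a finite $t$, so let $\nu$ and $\mu$ be as in \eqref{frost} and \eqref{mix}.

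Take independent points with laws $\mu_h$ and $\mu_{h'}$. They agree surely at a coordinate in $Z_h\cap Z_{h'}$, and with probability $1/2$ at any other coordinate. Therefore
\[
2^nP_n(\mu)\le\iint2^{|h\wedge h'|}\,d\nu\,d\nu\le\sum_m2^m\sum_{|t|=m}\nu[t]^2\le2c .
\]
By the Cauchy--Schwarz inequality, $L$ meets at least $1/P_n(\mu)\ge2^n/(2c)$ cylinders of length $n$, for every $n$. So $L$ has measure at least $1/(2c)$.

Now consider $C_{\alpha,p}$. Put $r=p/(p-1)$, $s=d-\alpha p$ and $b=2^d$. As $0\le s<d$, we may choose $\rho<1/2$ with $\rho^{-s}<b$. We work in $X_\rho=b^{\bbn}$. Let
\[
\lambda=\rho^{-s(r-1)}\ge1,\qquad\theta=\lambda\,b^{1-r}<1 .
\]
To a signed measure $\eta$ on $X_\rho$ associate the vector $\hat\eta=(\lambda^{|u|/r}\eta[u])_u$, indexed by finite words, and let $\|\cdot\|$ be the $\ell^r$ norm. Balls in $X_\rho$ are comparable to cylinders. So (F5) says that a compact subset of $X_\rho$ has positive capacity exactly when it carries a probability measure $\mu$ with $\|\hat\mu\|<\infty$.

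For finite $t$ let
\[
T_n(t)=\lambda^n\sum_{|u|=n}\mu_t[u]^r=\lambda^n\,b^{(1-r)(n-|Z_t\cap[0,n)|)} .
\]
Then $T_{n+1}(t)=\lambda T_n(t)$ for $n\in Z_t$, and $T_{n+1}(t)=\theta T_n(t)$ for $n\notin Z_t$. In particular $\|\hat\mu_t\|<\infty$. For $t\ne\emptyset$ put $\eta_t=\mu_t-\mu_{t^-}$.

We choose the intervals $B_{t_i}=[a_i,e_i)$ by recursion on $i$. Write $t=t_i$. Take $a_i$ beyond all the earlier intervals, and so large that
\begin{itemize}
\item $T_{a_i}(t^-)\le1$;
\item if $i>1$, the restriction of $\hat\eta_{t_{i-1}}$ to words of length greater than $a_i$ has norm at most $2^{-i}$.
\end{itemize}
Then let $e_i$ be least such that $\sum_{a_i\le n<e_i}\lambda^{n-a_i}T_{a_i}(t^-)\ge1$. This gives
\begin{equation}\label{block}
1\le\sum_{n\in B_t}T_n(t)\le1+\lambda,\qquad T_{e_i}(t)\le\lambda^2 .
\end{equation}
Put $M=1+\lambda+\lambda^2/(1-\theta)$. Both $\sum_{n\ge a_i}T_n(t)$ and $\sum_{n\ge a_i}T_n(t^-)$ are at most $M$. Since $\hat\eta_t$ vanishes on words of length at most $a_i$, we have $\|\hat\eta_t\|\le2M^{1/r}$.

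Each $L_h$, for $h\in\Baire$, has capacity zero. Indeed, let $\mu$ be a probability measure on $L_h$, and let $n\in B_t$ with $t\subseteq h$. Then $\mu$ charges at most $b^{\,n-|Z_t\cap[0,n)|}$ cylinders of length $n$. H\"older's inequality gives $\lambda^n\sum_{|u|=n}\mu[u]^r\ge T_n(t)$. Summing over $n$ and $t$, and using \eqref{block}, we get $\|\hat\mu\|=\infty$.

Finally, let $L\subseteq[0,1]^d$ be compact with $\{h:L_h\subseteq L\}$ not slim. Apply Lemma \ref{notslim} to $L\cap X_\rho$. If $L\supseteq L_t$ for a finite $t$, then $\mu_t$ shows that $L$ has positive capacity. Otherwise let $\nu$ and $\mu$ be as in \eqref{frost} and \eqref{mix}. Then
\[
\hat\mu=\hat\mu_\emptyset+\sum_i\nu[t_i]\,\hat\eta_{t_i},
\]
the sum being finite at each word. Split $\hat\eta_{t_i}$ into its restriction to words with length in $(a_i,a_{i+1}]$ and a remainder. The restrictions have pairwise disjoint supports, and the norms of the remainders sum to at most $1$. Hence
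\[
\|\hat\mu\|\le\|\hat\mu_\emptyset\|+1+2M^{1/r}\Big(\sum_t\nu[t]^r\Big)^{1/r}.
\]
This is finite, because $\sum_{|t|=m}\nu[t]^r\le(c\,4^{-m})^{r-1}$. So $L$ has positive capacity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top} and of Theorem \ref{main}{\rm (c)}]
Theorem \ref{top} follows from Propositions \ref{criterion} and \ref{rich}. It shows that every ideal in (c) is reducible to $\E$. It remains to reduce $\E$ to each of them.

For a Bessel capacity, apply the same two propositions, with $\varphi$ the uniform measure on $\Cantor$. For Hausdorff measure, the case $s=d$ is that of Lebesgue measure. If $s<d$, restrict to $X_\rho$ with $\rho=2^{-d/s}$, on which $\mathcal H^s$ is a positive finite multiple of the uniform measure. For analytic capacity, restrict to a segment, on which the sets of capacity zero are the Lebesgue null sets; see \cite[chapter 1]{To2}.
\end{proof}

We come to the second stage. In a set of dimension at most $s$, only a limited amount of information can be stored at each scale. We shall use this to show that a map into $\D_s$ must be bounded on a fairly large subset of any sufficiently large product.

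Fix finite sets $A_m$ and integers $w_m,N_m\ge2$ such that
\begin{equation}\label{size}
|A_m|\ge2^{m+2}\,w_m\,N_0N_1\cdots N_m\qquad\text{for all }m.
\end{equation}
Give $\Omega=\prod_mA_m$ the product of the uniform measures, and put $v_m=\log(w_0\cdots w_m)$. Call a nonempty closed set $H\subseteq\Omega$ \emph{branching} if, in the tree of initial segments of its members, every node of length $m$ has exactly $w_m$ immediate successors.

\begin{lemma}\label{pigeon}
Let $S\subseteq\Omega$ be compact and of measure at least $1/2$. For each $m$, let $c_m$ be a locally constant function on $S$ with at most $N_m$ values. Then there is a branching set $H\subseteq S$ on which, for every $m$, the value $c_m(h)$ depends only on $h|m$.
\end{lemma}

\begin{proof}
Put $\delta_0=1/2$ and $\delta_{m+1}=\delta_m/(2N_m)$. By \eqref{size}, $\delta_{m+1}|A_m|\ge w_m$. We build the tree of $H$. To each node $t$ of length $m$ we attach a compact set $S_t\subseteq S\cap[t]$ of relative measure at least $\delta_m$ in $[t]$. Start with $S_\emptyset=S$.

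Given $S_t$, choose a compact $S'_t\subseteq S_t$ on which $c_m$ is constant and whose relative measure is at least $2\delta_{m+1}$. By averaging, the proportion of $a\in A_m$ for which $S'_t$ has relative measure at least $\delta_{m+1}$ in $[t^\frown a]$ is at least $\delta_{m+1}$. Keep $w_m$ of these $a$, and let $S_{t^\frown a}=S'_t\cap[t^\frown a]$. By compactness, every branch $h$ of the resulting tree lies in all the sets $S'_{h|m}$.
\end{proof}

\begin{prop}\label{bounded}
Let $0\le s<1$ and let $f:\Omega\to\D_s$ be measurable. Suppose that either
\begin{enumerate}[\rm (i)]
\item $(\log\log N_m)/v_m\to\infty$, or
\item $s=0$ and $\liminf_m(\log\log N_m)/v_m>0$.
\end{enumerate}
Then $f$ is bounded on some branching set.
\end{prop}

\begin{proof}
By Lusin's theorem, $f$ is continuous on a compact set $S$ of measure at least $1/2$.

Given $k\ge1$ and $\ell$, each $f(h)$ has a finite cover by cylinders $[u]$ with $|u|\ge\ell$ and $\sum2^{-(s+1/k)|u|}\le1$. The same cover works for all points of $S$ near $h$. So the cover may be chosen as a locally constant function of $h\in S$, and then the lengths of the words used are bounded. Doing this for $k=1,2,\dots$ in turn, we obtain integers $0=\ell_1<\ell_2<\cdots$ and sets $U_n(h)$ of binary words of length $n$, locally constant in $h\in S$, such that for each $k$:
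\begin{itemize}
\item the cylinders given by the words in $\bigcup\{U_n(h):\ell_k\le n<\ell_{k+1}\}$ cover $f(h)$;
\item $|U_n(h)|\le2^{(s+1/k)n}$ whenever $\ell_k\le n<\ell_{k+1}$.
\end{itemize}

Let $N(n)$ be the number of values taken on $S$ by the tuple $(U_j(h))_{j<n}$. Thus $N(0)=1$, and always $\log N(n)\le2^n$. If $s=0$, then $U_j(h)$ consists of at most $2^{o(j)}$ words of length $j$, uniformly in $h$, and so $\log N(n)\le2^{o(n)}$.

Under either hypothesis, therefore, for each constant $C$ we have $N(\lceil Cv_m\rceil)\le N_m$ for all large $m$. So we can choose integers $n_m\ge0$ with
\[
N(n_m)\le N_m\ \text{ for all }m,\qquad n_m/v_m\to\infty .
\]
Apply Lemma \ref{pigeon} to $c_m(h)=(U_j(h))_{j<n_m}$, and let $H$ be the resulting branching set.

Given a large $n$, let $m$ be least with $n<n_m$. On $H$, the set $U_n(h)$ depends only on $h|m$, so it takes at most $2^{v_{m-1}}$ values. Since $n\ge n_{m-1}$, and $m\to\infty$ as $n\to\infty$, this number is $2^{o(n)}$. Hence $V_n=\bigcup_{h\in H}U_n(h)$ has at most $2^{(s+o(1))n}$ elements.

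For each $k$, the words in the sets $V_n$ with $\ell_k\le n<\ell_{k+1}$ give finitely many cylinders that cover $\bigcup_{h\in H}f(h)$. They therefore cover its closure. For every $\sigma>s$ we have $\sum_{n\ge\ell_k}|V_n|2^{-\sigma n}\to0$ as $k\to\infty$. So that closure is in $\D_s$.
\end{proof}

\begin{prop}\label{separate}
We have $\E\not\le_T\D_{1/2}$ and $\D_{2/3}\not\le_T\D_0$.
\end{prop}

\begin{proof}
Suppose that $F:\E\to\D_{1/2}$ is Tukey. By (F2) we may take it to be measurable. Let $w_m=4$ and $N_m=2^{2^{m^2}}$, and let the $A_m$ be finite subsets of $\bbn$ satisfying \eqref{size}. Then hypothesis (i) of Proposition \ref{bounded} holds. Let $L_h$ be the sets that showed $\E$ to be rich. The map $h\mapsto F(L_h)$ is bounded on some branching set $H$. So $\{L_h:h\in H\}$ is bounded in $\E$, and $H$ is slim. But the uniform measure on $H$ gives each cylinder $[t]$ mass at most $4^{-|t|}$, so $H$ is not slim. This proves the first assertion.

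For the second, let $a_m=(m+2)!$ and $q_m=2^{a_m}$. Identify the binary words of length $2a_m$ with the elements of the field $\mathbb F_m$ of order $q_m^2$. Let $A_m$ be the set of polynomials over $\mathbb F_m$ of degree less than $q_m$, and put
\[
w_m=q_m,\qquad N_m=2^{q_m}.
\]
We have $\log|A_m|=2a_mq_m$, while the logarithm of the right side of \eqref{size} is at most $m+2+a_m+2q_m$. So \eqref{size} holds. Also $\log\log N_m=a_m$ and $v_m\le2a_m$, so hypothesis (ii) holds for $s=0$.

For $h\in\Omega$ define
\[
K_h=\big\{x\in\Cantor:\ x|[4a_m,6a_m)=h(m)\big(x|[2a_m,4a_m)\big)\text{ for all }m\big\}.
\]
The intervals $[2a_m,6a_m)$ are pairwise disjoint, and $h\mapsto K_h$ is continuous. The set $K_h$ meets at most $2^{4a_m}$ cylinders of length $6a_m$, so $K_h\in\D_{2/3}$.

\textbf{Claim:} If $H$ is branching, then the compact set $\bigcup_{h\in H}K_h$ has dimension at least $3/4$.

Call a coordinate \emph{free} if it lies in none of the intervals $[4a_m,6a_m)$, and let $\phi(n)$ be the number of free coordinates below $n$. Choose $h\in H$ at random by making a uniform choice at each node. Independently choose the free coordinates of $x$ by tossing fair coins, and fill in the rest so that $x\in K_h$. Let $\mu$ be the law of $x$. Then $P_n=P_n(\mu)$ is the probability that two independent samples $(h,x)$ and $(h',x')$ satisfy $x|n=x'|n$. Clearly $P_n\le2^{-\phi(n)}$.

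Let $n\ge6a_m$, and condition on $x$ and $x'$ agreeing at the free coordinates below $n$. Their common restriction $y$ to $[2a_m,4a_m)$ is then uniform in $\mathbb F_m$ and independent of $h$ and $h'$. For $x|n=x'|n$ we need $h(m)(y)=h'(m)(y)$. The two polynomials are equal with probability at most $1/q_m$. If they differ, they agree at fewer than $q_m$ of the $q_m^2$ points of $\mathbb F_m$. Thus
\[
P_n\le2^{-\phi(n)}\cdot2/q_m\qquad(n\ge6a_m).
\]
Note that $\sum_{i<m}a_i=o(a_m)$, and that $P_n\le2P_{n+1}$ for every $n$. We obtain:
\begin{itemize}
\item for $6a_m\le n\le4a_{m+1}$, \ $\log P_n\le-n+a_m+o(a_m)$;
\item for $5a_m\le n\le6a_m$, the same bound, since $P_n\le2^{6a_m-n}P_{6a_m}$;
\item for $4a_m\le n\le5a_m$, \ $\log P_n\le-4a_m+o(a_m)$.
\end{itemize}
In every case $\log P_n\le-(4/5-o(1))n$. So $\sum_n2^{3n/4}P_n<\infty$, and the claim follows from (F4).

Now suppose that $F:\D_{2/3}\to\D_0$ is Tukey, and again take it to be measurable. By Proposition \ref{bounded}, $h\mapsto F(K_h)$ is bounded on some branching set $H$. Then $\{K_h:h\in H\}$ is bounded in $\D_{2/3}$, contrary to the claim.
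\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{easy}, the ideals $\D_s$ with $0<s<1$ are all equivalent, and $\Baire<_T\D_0\le_T\D_{1/2}$. By Theorem \ref{top}, $\D_{1/2}\le_T\E$. Proposition \ref{separate} shows that the last two inequalities are strict, and $\E<_T\NWD$ is known \cite{Fr,Ma3,ST2}. Parts (a) and (b) now follow from the map $\pi$ of Section 2. Part (c) was proved above, and part (d) is Proposition \ref{easy}(1).
\end{proof}

It remains to treat thin ideals.

\begin{proof}[Proof of Theorem \ref{thin}]
Let $I\subseteq\K(E)$ be a $\gd$ $\sigma$-ideal of meager sets. Following \cite{Sa}, call a nonempty compact set $P$ \emph{everywhere big} if $\ol{P\cap W}\notin I$ for every open $W$ that meets $P$. Each such $\ol{P\cap W}$ is then everywhere big as well. Since the members of $I$ are meager, the closure of any nonempty open set is everywhere big. Every compact $K\notin I$ has an everywhere big subset: delete from $K$ all relatively open sets that are covered by countably many members of $I$.

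A \emph{box} is a set of the form
\[
\langle V;L_1,\dots,L_k\rangle=\{C\in\K(E):C\subseteq V\text{ and }C\cap L_i\ne\emptyset\text{ for all }i\},
\]
where $V$ is open, $k\ge0$, and $L_1,\dots,L_k$ are compact subsets of $V$ that are not in $I$. Boxes are nonempty. Let $J$ be the family of compact subsets of $\K(E)$ that contain no box.

We check that $J$ is a $\sigma$-ideal. Suppose that a compact set $\bigcup_n\A_n$, with each $\A_n$ compact, contains a box $\mathcal B=\langle V;L_1,\dots,L_k\rangle$. Shrinking $\mathcal B$, we may assume that each $L_i$ is everywhere big. By the Baire category theorem in $\ol{\mathcal B}$, some $\A_n$ contains a nonempty set $\mathcal U\cap\mathcal B$, where
\[
\mathcal U=\{C:C\subseteq U_0\text{ and }C\cap U_j\ne\emptyset\text{ for }1\le j\le l\}
\]
for some open sets $U_j$. Each $L_i$, and each $U_j$ with $j\ge1$, meets $V\cap U_0$. So each has an everywhere big compact subset inside $V\cap U_0$. These subsets, together with $V\cap U_0$, define a box contained in $\mathcal U\cap\mathcal B$. Thus $\A_n\notin J$.

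Next write $\K(E)\setminus I$ as an increasing union of compact sets $\F_n$. Fix a countable basis of $E$ closed under finite unions. For basic $V,W$ with $\ol W\subseteq V$, and for $k,n\in\bbn$, let $\mathcal S(V,W,k,n)$ be the family of compact $\A\subseteq\K(E)$ that contain a box $\langle V;L_1,\dots,L_k\rangle$ with $L_i\in\F_n$ and $L_i\subseteq\ol W$ for all $i$. The union of these countably many families is the complement of $J$. All members of $\mathcal S(V,W,k,n)$ contain the point $\ol W$ of $\K(E)$, so $J$ is thin.

Each of these families is closed. To see this, let $\A_r\to\A$, where $\A_r$ contains a box $\langle V;L^r_1,\dots,L^r_k\rangle$ as above. Passing to a subsequence, assume that $L^r_i\to L_i$. Then $L_i\in\F_n$ and $L_i\subseteq\ol W$. Given $C\in\langle V;L_1,\dots,L_k\rangle$, choose points $x^r_i\in L^r_i$ that converge to a point of $C\cap L_i$. The sets $C\cup\{x^r_1,\dots,x^r_k\}$ lie in $\A_r$ and converge to $C$, so $C\in\A$. Hence $\A\in\mathcal S(V,W,k,n)$. It follows that $J$ is $\gd$.

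If $K\in I$, then every box has a member disjoint from $K$, obtained by picking a point from each $L_i\setminus K$. So $K^*\in J$. We show that $K\mapsto K^*$ is Tukey. Given $\A\in J$, let
\[
L=\{x\in E:\{x\}^*\subseteq\A\}.
\]
This set is closed: if $x_r\to x$ and $x\in C$, then $C\cup\{x_r\}\to C$. It is in $I$, since otherwise $\A$ would contain the box $\langle E;L\rangle=L^*$. And it contains every $K$ with $K^*\subseteq\A$. So $I\le_TJ$.

Finally, take for $I$ the ideal $\mathcal I_0$, which is not Tukey reducible to $\NWD$ \cite{MS}. Then $J\not\le_T\NWD$. By (F1), $J$ does not have property $(*)$.
\end{proof}

\end{document}
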